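\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{known}[lemma]{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\ind{\operatorname{ind}}
\newcommand\fr{\operatorname{fr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\length{\operatorname{length}}

\begin{document}
\title[The volume spectrum of Zoll spheres]{On the volume spectrum of Zoll spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Zoll sphere is a Riemannian $2$-sphere on which every geodesic is simple and closed, with a common length $\ell$. LeBrun and Mason conjectured that these metrics form a connected space. This would imply that they all have the volume spectrum of a round sphere. We prove the latter statement unconditionally: the $p$-th width of any Zoll sphere is $\ell\lfloor\sqrt p\rfloor$ for all $p$. The main ingredient is a Lusternik--Schnirelmann argument with control of the Morse index. It shows that a discrepancy in a single width would grow until it violates the Weyl law.
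\end{abstract}
\maketitle

\section*{Introduction}

The sphere $\bbS^2$ carries an infinite dimensional family of Zoll metrics, that is, of metrics whose geodesics are simple, closed and of one common length \cite{Besse}. LeBrun and Mason \cite{LM} encoded such a metric by a totally real surface in $\mathbb{CP}_2$ bounding a family of holomorphic disks, and Rochon \cite{Rochon} proved that the surface determines the family. The main global question raised by this work is whether every Zoll metric can be deformed to the round one through Zoll metrics \cite[Conjecture 5.1]{LM}. As long as this is unknown, a property obtained by deformation is only available in one connected component of the moduli space.

This is the case for the volume spectrum. The widths $\omega_1\le\omega_2\le\cdots$ of a closed surface were introduced by Gromov as a nonlinear analogue of the eigenvalues of the Laplacian. They are the min-max values of length over $p$-parameter families of cycles. Chodosh and Mantoulidis \cite{CM} proved that each width is a sum of lengths of closed geodesics, and that
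\begin{equation}
\omega_p=2\pi\lfloor\sqrt p\rfloor \label{formula}
\end{equation}
on the unit sphere. There, the upper bound in \eqref{formula} has a simple source. Polynomials of degree at most $k$ restrict to a space of dimension $(k+1)^2$, and their zero sets meet almost every great circle at most $2k$ times.

On a general Zoll sphere with geodesics of length $2\pi$, no substitute for these polynomials is known. Marx-Kuo \cite{MK} observed that the widths are continuous in the metric and lie in $2\pi\bbZ$, so that \eqref{formula} persists in the component of the round metric. For an arbitrary Zoll metric, Ambrozio, Marques and Neves \cite{AMN} established \eqref{formula} for $p\le3$.

In this paper, we prove \eqref{formula} for every Zoll sphere and every $p$ (see theorem~\ref{main} in \S\ref{widths}). The volume spectrum is thus constant on the whole moduli space, as the conjecture of LeBrun and Mason predicts. We do not prove the conjecture itself.

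Our proof constructs no sweepout. Let $\delta_k$ be the amount by which the number of widths not exceeding $2\pi k$ falls short of $k^2+2k$. The critical points at level $2\pi k$ are arrangements of $k$ geodesics, and they form a space of dimension $2k$. A generic arrangement has $k^2$ unstable directions, one for each of its $k(k-1)$ crossings and one for each geodesic. If $\delta_{k-1}>0$, the first width equal to $2\pi k$ has too few parameters to be realized by a generic arrangement. All the topology at that level is then carried by degenerate arrangements. These form a space of smaller dimension, so the multiplicity of the width drops and $\delta_k>\delta_{k-1}$. The larger the defect, the more degenerate the arrangements have to be. This forces $\delta_k$ to grow quadratically, which the Weyl law forbids.

To make this precise, we use the sine-Gordon regularization of length from \cite{CM} and the index formula of Liu and Wei \cite{LW}. Our blow-up analysis is modeled on that of \cite{CM}. Lower bounds for the index in terms of crossings and of unstable geodesics are studied in \cite{MKSS,MKSS2}. We borrow from \cite{Gaspar,MKSS} the use of inner variations, and we need the crossings to be counted with multiplicity. Lusternik--Schnirelmann covering arguments for widths appear in \cite{MN,CM}. What we add is a penalization that moves a critical point off a prescribed set while keeping the best index bound, and the amplification of the defect.

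We begin in section~\ref{pre} with the results that we quote. Section~\ref{cross} estimates the index created at a crossing. Section~\ref{zoll} applies this to arrangements on a Zoll sphere, and section~\ref{widths} contains the main theorem and its proof.

\section{Preliminaries}\label{pre}

Metrics are smooth, cohomology is \v{C}ech cohomology with coefficients in $\bbZ_2$, and $\dim$ is the covering dimension, with $\dim\emptyset=-1$.

The space of mod $2$ boundaries in a closed surface $(M,g)$ is weakly homotopy equivalent to $\mathbb{RP}^\infty$. A $p$-sweepout is a family of boundaries that detects the nonzero class of degree $p$. The \textbf{width} $\omega_p$ is the infimum, over all $p$-sweepouts, of the largest length in the family; see \cite[\S2]{CM} for details. The widths are positive and nondecreasing, and we only use them through theorems~\ref{weyl} and~\ref{dey}.

\begin{known}[\cite{LMN}; {\cite[Theorem 1.2, Corollary 1.5]{CM}}]\label{weyl}
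Each $\omega_p$ is a sum of lengths of closed geodesics, with repetitions allowed. Moreover, $\omega_p/\sqrt p\to\sqrt{\pi\operatorname{Area}(M)}$ as $p\to\infty$.
\end{known}

Fix a smooth even function $W$ such that $W(t)=\pi^{-2}(1+\cos\pi t)$ for $|t|\le1$, $W'>0$ on $(1,\infty)$ and $W(t)=t^2$ for large $t$. Put $h=\int_{-1}^1\sqrt{2W}$. For $\eps>0$ and $u\in H^1(M)$, set
\[
\mu_u=\frac1h\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)dA,\qquad E_\eps(u)=\mu_u(M).
\]
The critical points of $E_\eps$ satisfy $|u|\le1$ and
\begin{equation}
\eps^2\Delta u=W'(u).\label{sg}
\end{equation}
Their Morse index is the index of the quadratic form
\[
Q_u(\varphi)=\frac1h\int\Big(\eps|\nabla\varphi|^2+\frac{W''(u)}\eps\varphi^2\Big)dA .
\]

Let $A$ be a compact metrizable space with a free involution, and let $w\in H^1(A/\bbZ_2)$ be the class of the double cover. The \textbf{cohomological index} $\ind A$ is the least $j$ such that $w^j=0$. It has the following properties \cite{FR}.
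\begin{itemize}
\item An equivariant map $A\to B$ gives $\ind A\le\ind B$.
\item $\ind(A\cup B)\le\ind A+\ind B$.
\item $\ind A\le\dim(A/\bbZ_2)+1$.
\item If $A$ lies in a metrizable space with a free involution, it has an invariant neighborhood whose compact invariant subsets have index at most $\ind A$.
\end{itemize}
For an even functional $F$ on $H^1(M)$, let $c_p(F)$ be the infimum of $\max_AF$ over the compact symmetric sets $A\subset H^1(M)\setminus\{0\}$ with $\ind A\ge p+1$.

\begin{known}[\cite{GG,Dey}]\label{dey}
For every $p$, we have $c_p(E_\eps)\to\omega_p$ as $\eps\to0$.
\end{known}

\begin{known}[{\cite[Chapter 10]{Gh}}; see also {\cite[\S3]{GG}}]\label{minmax}
Let $F$ be an even $C^2$ functional on $H^1(M)$. Assume that it is bounded below, satisfies the Palais--Smale condition and has Fredholm Hessians. If $c_p(F)<F(0)$, then $F$ has a critical point at level $c_p(F)$ with Morse index at most $p$.
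\end{known}

\begin{definition}
An \textbf{admissible sequence} on a surface consists of metrics $g_i\to g$ in $C^\infty_{\rm loc}$, numbers $\eps_i\to0$, and solutions $u_i$ of \eqref{sg} for $(g_i,\eps_i)$ with $|u_i|\le1$. Their energies and Morse indices are required to be bounded on each relatively compact open set. It is enough that these objects be defined on an exhaustion of the surface. We write $\mu_i$ and $Q_i$ for the corresponding measures and quadratic forms.
\end{definition}

In the next statement, parts (a) and (c) are standard \cite{HT,Guaraco}. Part (b) is \cite[Theorem 3.1]{CM}, in the local form proved in \S3 of that paper.

\begin{known}\label{compact}
After passing to a subsequence, an admissible sequence has the following properties.
\begin{itemize}
\item[(a)] The measures $\mu_i$ converge to the weight $V$ of a stationary integral varifold, and each of the two terms of $\mu_i$ converges to $V/2$. For any compactly supported continuous function $f$ on the bundle of tangent lines,
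\[
\frac1h\int\eps_i|\nabla u_i|^2f(x,\ker du_i)\,dA\longrightarrow\int f(x,T_xV)\,dV .
\]
\item[(b)] $V$ is the length measure of a locally finite sum of geodesics without endpoints, with positive integer multiplicities.
\item[(c)] There is $b<1$ such that, uniformly on compact sets and for small $s$,
\[
|\nabla^ju_i|\le C_j\eps_i^{-j},\qquad \mu_i(B_s(y))\le Cs .
\]
If $|u_i(y)|\le b$ and $s\ge\eps_i$, then $\mu_i(B_s(y))\ge s/C$. If $|u_i|\ge b$ on $B_s(y)$, then the density of $\mu_i$ at $y$ is at most $C\eps_i^{-1}e^{-s/(C\eps_i)}$.
\end{itemize}
\end{known}

\begin{known}[\cite{LW}, with {\cite[Proposition 3.10]{Man}}]\label{liuwei}
Let $U$ be a nonconstant solution of $\Delta U=W'(U)$ on $\bbR^2$ with $|U|\le1$, finite Morse index and $\mu_U(B_R)\le CR$. Then the blow-down of $\mu_U$ is a sum of $n\ge1$ lines through the origin, and the Morse index of $U$ is $n(n-1)/2$.
\end{known}

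\section{The index of a crossing}\label{cross}

Let $V$ be the limit of an admissible sequence. If the distinct geodesic arcs of $V$ through a point $x$ have multiplicities $m_1,\dots,m_r$, we put
\[
\Theta(V,x)=\sum_am_a,\qquad \iota(V,x)=\sum_{a<b}m_am_b .
\]
Choose a chart centered at $x$ in which $g$ is Euclidean at the origin.

\begin{definition}
A \textbf{bubble} at $x$ is a sequence $y_i\to x$ such that $u_i(y_i+\eps_i\,\cdot)$ converges in $C^\infty_{\rm loc}(\bbR^2)$. Its index is the Morse index of the limit. Two bubbles $y_i$, $y_i'$ are \textbf{separated} if $|y_i-y_i'|/\eps_i\to\infty$.
\end{definition}

\begin{proposition}\label{bubbles}
After passing to a subsequence, there are finitely many pairwise separated bubbles at $x$ whose indices add up to at least $\iota(V,x)$.
\end{proposition}

\begin{proof}
We use induction on $\Theta=\Theta(V,x)$, and we may assume $r\ge2$. Dilate the chart by factors that tend to infinity slowly enough. We are then reduced to an admissible sequence on $\bbR^2$ for which $g_i$ tends to the Euclidean metric and $\mu_i$ tends to a cone $\Gamma=\sum m_a\ell_a$, the $\ell_a$ being distinct lines through $0$.

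Write $\mu^{y,s}(A)=s^{-1}\mu(y+sA)$, and let $d$ be a distance for the weak convergence of Radon measures. For each $a$, choose a unit vector $e_a\in\ell_a$. Choose also a smooth function $\alpha_a$ of the polar angle, equal to $1$ near $e_a$ and to $0$ near all the other rays of $\Gamma$. We fix $\eta>0$ so small that the following hold.
\begin{itemize}
\item[(i)] A sum of lines through $0$ within distance $\eta$ of $\Gamma$ consists of exactly $\Theta$ lines.
\item[(ii)] A sum of $\Theta$ lines within distance $\eta$ of $\Gamma$ contains $m_a$ lines close to $\ell_a$, for each $a$. In the annulus $1\le|z|\le2$, the function $\alpha_a$ equals $1$ on the $m_a$ segments near $e_a$ and vanishes on all the other segments.
\item[(iii)] Suppose that $|y|\le1$, $s\le1$, $s/\eps_i$ is large and $d(\mu_i^{y,s},\Gamma)\le\eta$. Then the density of $\mu_i$ is at most $C\eps_i^{-1}e^{-s/(C\eps_i)}$ at each point $y+sz$ with $1\le|z|\le2$ and $z\in\supp d\alpha_a$.
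\end{itemize}
The first two properties follow from compactness. For the third, note that these points $z$ are at a definite distance from $\Gamma$. The lower bound in theorem~\ref{compact}(c) therefore gives $|u_i|\ge b$ on a ball of radius comparable to $s$ around $y+sz$, and the exponential estimate applies.

For $|y|\le1$, let $\rho_i(y)$ be the least $\rho$ such that
\[
d(\mu_i^{y,s},\Gamma)\le\eta\quad\text{for all } s\in[\rho,1],
\]
with $\rho_i(y)=\infty$ if this fails at $s=1$. Then $\rho_i(0)\to0$. Also $\rho_i(y)\ge\eps_i/C$, because the density of $\mu_i$ is $O(1/\eps_i)$. Choose $y_i$ with
\begin{equation}
\rho_i:=\rho_i(y_i)\le2\inf_y\rho_i(y).\label{best}
\end{equation}
At a limit point of the $y_i$, the tangent cone of $\Gamma$ is within distance $\eta$ of $\Gamma$. By (i), it follows that $y_i\to0$.

\smallskip
\emph{Step 1: directions are preserved.} Suppose that $s_i\ge\rho_i$, $s_i\to0$, $s_i/\eps_i\to\infty$ and $\mu_i^{y_i,s_i}\to V'$. We claim that $V'$ consists of $\Theta$ lines, of which $m_a$ are parallel to $\ell_a$.

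By theorem~\ref{compact}, $V'$ is a finite sum of lines. It is within distance $\eta$ of $\Gamma$ at every scale $\ge1$. Hence it has $\Theta$ lines by (i), and (ii) applies. Let $v_1,\dots,v_{m_a}$ be the unit directions, oriented near $e_a$, of the lines close to $\ell_a$.

The stress tensor
\[
T_i=\frac1h\Big[\Big(\frac{\eps_i}2|\nabla u_i|^2+\frac{W(u_i)}{\eps_i}\Big)g_i-\eps_i\,du_i\otimes du_i\Big]
\]
is divergence free. By theorem~\ref{compact}(a), it converges to $t\otimes t$ times the limit measure, where $t$ is the unit tangent. The same holds after rescaling. Let $\beta$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\chi_i(y_i+z)=\alpha_a(z)\big(\beta(|z|)-\beta(|z|/s_i)\big).
\]
For a constant vector $\xi$, test the divergence of $T_i$ against $\chi_i\xi$. The Christoffel symbols of $g_i$ tend to zero, so
\[
\int T_i(\nabla\chi_i,\xi)\,dA\longrightarrow0 .
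\]
By (iii), the term in which $\alpha_a$ is differentiated is bounded by
\[
C\int_{s_i}^\infty\eps_i^{-1}e^{-s/(C\eps_i)}\,ds\longrightarrow0 .
\]
By (ii), the two terms in which $\beta$ is differentiated converge to $-m_a\langle e_a,\xi\rangle$ and to $\sum_j\langle v_j,\xi\rangle$. Thus $v_1+\dots+v_{m_a}=m_ae_a$. These are unit vectors, so each $v_j$ equals $e_a$.

\smallskip
\emph{Step 2: the case where $\rho_i/\eps_i$ is bounded along a subsequence.} A further subsequence of $u_i(y_i+\eps_i\,\cdot)$ converges to an entire solution $U$ with finite index and linear energy growth. The measure $\mu_U$ is within distance $\eta$ of $\Gamma$ at all large scales. By (i) and theorem~\ref{liuwei}, the index of $U$ is $\Theta(\Theta-1)/2$, which is at least $\iota(V,x)$. This single bubble suffices.

\smallskip
\emph{Step 3: the case where $\rho_i/\eps_i\to\infty$.} Let $V'$ be a limit of $\mu_i^{y_i,\rho_i}$. Step 1 describes its lines, and we claim that they are not all concurrent.

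Suppose that they all pass through $z_0$, and put $y_i'=y_i+\rho_iz_0$. By \eqref{best}, there are $s_i\in[\rho_i/4,1]$ with
\[
d(\mu_i^{y_i',s_i},\Gamma)>\eta .
\]
Let $V''$ be a subsequential limit of these measures. If $s_i/\rho_i$ stays bounded, or if $s_i$ stays away from $0$, then $V''=\Gamma$. In the remaining case, $V''$ is also the limit of $\mu_i^{y_i,s_i}$. It is then described by step 1, and it is within distance $\eta$ of $\Gamma$ at every small scale. By (i), all its $\Theta$ lines pass through $0$, so again $V''=\Gamma$. This contradicts the choice of $s_i$.

Consequently $\Theta(V',z)<\Theta$ at every point $z$. Two nonparallel lines meet exactly once, so $\sum_z\iota(V',z)=\iota(V,x)$. We conclude by applying the induction hypothesis to the rescaled sequence at each crossing of $V'$. Bubbles coming from different crossings are separated, because $\rho_i/\eps_i\to\infty$.
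\end{proof}

\section{Zoll spheres and arrangements of geodesics}\label{zoll}

From now on, $g$ is a Zoll metric on $M=\bbS^2$ whose geodesics have length $2\pi$. Its unoriented geodesics form a closed surface $N\cong\mathbb{RP}^2$ \cite{Besse,LM}, and its area is $4\pi$ by a theorem of Weinstein \cite{We}.

\begin{lemma}\label{facts}
The following statements hold.
\begin{itemize}
\item[(a)] Two distinct geodesics meet transversally, in at least two points.
\item[(b)] Every geodesic has a normal variation with negative second variation of length.
\item[(c)] Let $g_\tau$ be metrics with $\|g_\tau-g\|_{C^2}=O(\tau)$, and fix $\Lambda$. As $\tau\to0$, any closed $g_\tau$-geodesic of length at most $\Lambda$ is $O(\tau)$-close in $C^1$ to the $j$-fold cover of a $g$-geodesic, for some $j\ge1$. Its $g$-length is $2\pi j+O(\tau^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct geodesics are never tangent. The number of their intersection points is therefore constant on the connected space of pairs of distinct points of $N$. This number is not zero, and it is even by the Jordan curve theorem. This proves (a).

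All normal Jacobi fields are periodic, and some nontrivial one has a zero. Hence $0$ is an eigenvalue of the Jacobi operator but not the lowest one, which proves (b).

For (c), Gronwall's inequality shows that the unit tangent of the curve stays $O(\tau)$-close to an orbit of the geodesic flow of $g$. That flow is a free circle action. The curve is thus a normal graph of $C^1$-norm $O(\tau)$ over a cover of a geodesic. The estimate follows because the first variation of length vanishes.
\end{proof}

\begin{definition}
An \textbf{arrangement} of degree $k$ is a point of the symmetric product $\cA_k=N^k/\mathfrak S_k$. We write it as $V=\sum m_a\gamma_a$, with the $\gamma_a$ distinct and $\sum m_a=k$, and we identify it with its length measure. A geodesic $\gamma_a$ is \textbf{free} if none of its points lies on two other geodesics of $V$. With $\fr(V)$ the number of free geodesics, we put
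\begin{equation}
I(V)=k^2-\sum_am_a^2+\fr(V).\label{defI}
\end{equation}
\end{definition}

\begin{lemma}\label{strata}
The following subsets of $\cA_k$ are closed and have the stated dimensions.
\begin{itemize}
\item[(a)] The set $D_r$ of arrangements with at most $r$ distinct geodesics has $\dim D_r\le2r$.
\item[(b)] The union $Y_1$ of $D_{k-1}$ with the arrangements containing a concurrent triple has $\dim Y_1\le2k-1$.
\item[(c)] The union $Y_2$ of $D_{k-1}$ with the arrangements containing two different concurrent triples has $\dim Y_2\le2k-2$.
\end{itemize}
Moreover, $I=k^2$ outside $Y_1$ and $I\ge k^2-3$ outside $Y_2$.
\end{lemma}

\begin{proof}
Closedness and the last assertion are clear. The covering dimension is at most the Hausdorff dimension \cite{HW}, and the projection $N^k\to\cA_k$ is Lipschitz for the quotient distance. It therefore suffices to count smooth parameters in $N^k$. This gives (a) at once.

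Two distinct geodesics have finitely many common points, which depend smoothly on the pair. The geodesics through a given point form a circle in $N$. So the last member of a concurrent triple depends on one parameter instead of two, which gives (b).

For (c), call the triples $T$ and $T'$, and pick $\gamma'\in T'\setminus T$ and $\gamma\in T$. Choose all the other geodesics first, then $\gamma$, then $\gamma'$. Each of the last two depends on only one parameter.
\end{proof}

\begin{proposition}\label{index}
Consider an admissible sequence on $M$ with $g_i\to g$ and $\mu_i\to V\in\cA_k$. Along a subsequence, there are linear maps $\Phi_i:\bbR^{I(V)}\to H^1(M)$ with the following properties.
\begin{itemize}
\item[(a)] The forms $Q_i\circ\Phi_i$ converge to a negative definite form.
\item[(b)] For each $f\in C^\infty(M)$ and $t\in\bbR^{I(V)}$, the integrals $\int f\,\eps_i^{-1}W'(u_i)\,\Phi_i(t)\,dA_g$ are bounded.
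\end{itemize}
\end{proposition}

\begin{proof}
We use two kinds of test functions.

\smallskip
\emph{Crossings.} By lemma~\ref{facts}(a),
\[
\sum_x\iota(V,x)\ge2\sum_{a<b}m_am_b=k^2-\sum_am_a^2 .
\]
Apply proposition~\ref{bubbles} at each crossing. For each bubble $y_i$, choose a subspace of $C_c^\infty(\bbR^2)$ on which the second variation of the limit is negative definite. We can do this with total dimension $k^2-\sum m_a^2$. To a function $\psi$ in such a subspace, associate
\[
\psi_i=\eps_i^{-1/2}\,\psi\big((\cdot-y_i)/\eps_i\big).
\]
Functions coming from different bubbles have disjoint supports for large $i$. By scaling, $Q_i$ converges on these functions to a negative definite form. The integrals in (b) are $O(\eps_i^{1/2})$.

\smallskip
\emph{Free geodesics.} For a smooth vector field $X$, consider $\varphi_i=du_i(X)$. Since $u_i$ is critical, $Q_i(\varphi_i)$ is the second derivative at $t=0$ of the energy of $u_i$ in the pull-back of $g_i$ by the flow of $X$. Let $n$ be the unit conormal of $V$. Let $J_t$ and $L_t$ be the factors by which the pull-back of $g$ multiplies the area form and the norm of $n$. By theorem~\ref{compact}(a),
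\[
Q_i(\varphi_i)\longrightarrow\frac{d^2}{dt^2}\Big|_{t=0}\int\frac12(L_t^2+1)J_t\,dV .
\]
The integrand equals $L_tJ_t+\frac12(L_t-1)^2J_t$, and $L_tJ_t$ is the factor by which lengths along $V$ are multiplied. Therefore
\begin{equation}
Q_i(\varphi_i)\longrightarrow\sum_am_a\,S_a(X^\perp)+\int\langle\nabla_nX,n\rangle^2\,dV,\label{inner}
\end{equation}
where $S_a$ is the second variation of the length of $\gamma_a$.

For each free geodesic $\gamma_a$, lemma~\ref{facts}(b) gives a function $\phi_a$ with $S_a(\phi_an)<0$. In Fermi coordinates $(s,y)$ along $\gamma_a$, put $Z^0=\phi_a(s)\partial_y$. At each crossing $x\in\gamma_a$ there is only one other geodesic. We can thus choose near $x$ a field $Z^x$ that is tangent to this geodesic and has normal component $\phi_a$ along $\gamma_a$. Set
\[
X_a=\chi(y)\Big(Z^0+\sum_x\theta_x(s)\,(Z^x-Z^0)\Big).
\]
Here $\theta_x$ is a cutoff equal to $1$ within distance $r$ of $x$ and supported within distance $2r$. The cutoff $\chi$ equals $1$ near $0$ and has support much smaller than $r$.

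The field $X_a$ has normal component $\phi_a$ along $\gamma_a$ and is tangent to every other geodesic of $V$. Along $V$, the function $\langle\nabla_nX_a,n\rangle$ is bounded independently of $r$. Indeed, a normal derivative of a cutoff either vanishes or multiplies a tangent vector. This function is also supported on arcs of total length $O(r)$. If we fix $r$ small enough, the right side of \eqref{inner} is therefore negative definite on the span of the $X_a$, which has dimension $\fr(V)$. For $X$ in this span, the integrals in (b) equal
\[
-\int\operatorname{div}(fX)\,\eps_i^{-1}W(u_i)\,dA_g,
\]
and these are bounded.

\smallskip
\emph{Cross terms.} Applying $X$ to \eqref{sg} gives
\[
-\eps_i\Delta\varphi_i+\eps_i^{-1}W''(u_i)\varphi_i=-\eps_i[\Delta,X]u_i=O(\eps_i^{-1}).
\]
Since $\|\psi_i\|_{L^1}=O(\eps_i^{3/2})$, the bilinear form of $Q_i$ is $O(\eps_i^{1/2})$ on the pair $(\varphi_i,\psi_i)$. The two families together thus define the required maps $\Phi_i$.
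\end{proof}

\section{The widths of a Zoll sphere}\label{widths}

We can now state the main result.

\begin{theorem}\label{main}
Let $g$ be any Zoll metric on $\bbS^2$, and let $\ell$ be the length of its geodesics. Then
\[
\omega_p(\bbS^2,g)=\ell\,\lfloor\sqrt p\rfloor\qquad\text{for every } p\ge1 .
\]
\end{theorem}

Gromoll and Grove \cite{GroGro} proved that a metric on $\bbS^2$ with all its geodesics closed is Zoll. Hence we obtain the following.

\begin{corollary}
A Riemannian $2$-sphere whose geodesics are all closed has the same volume spectrum as the round sphere of equal area. In particular, its widths have multiplicities $3,5,7,\dots$.
\end{corollary}

\begin{remark}
In the opposite direction, the equalities $\omega_1=\omega_2=\omega_3$ are analyzed in \cite[\S4]{AMN}, and the only spheres which that analysis allows are the Zoll ones. Combined with it, theorem~\ref{main} identifies the metrics on $\bbS^2$ that are isospectral to a round one, in the sense of widths, as exactly the Zoll metrics. We make no use of this converse.
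\end{remark}

We normalize $\ell=2\pi$. By theorem~\ref{weyl}, every width is then a positive multiple of $2\pi$. The proof of theorem~\ref{main} rests on three preliminary statements.

Choose smooth functions $f_1,f_2,\dots$ whose span is dense in $C^0(M)$. For a finite measure $\nu$, put $P_n(\nu)=(\int f_1\,d\nu,\dots,\int f_n\,d\nu)$. For $u\in H^1(M)$, put
\[
\nu_u=\frac{2W(u)}{h\eps}\,dA_g .
\]

\begin{lemma}\label{cover}
Let $Y\subset\cA_k$ be closed and nonempty. There are $n$ and $\delta>0$ such that the following holds for all small $\eps$. If $A\subset H^1(M)\setminus\{0\}$ is compact and symmetric, and if every $u\in A$ satisfies
\begin{equation}
E_\eps(u)\le2\pi k+1,\qquad\dist\big(P_n(\nu_u),P_n(Y)\big)\le\delta,\label{near}
\end{equation}
then $\ind A\le\dim Y+1$.
\end{lemma}

\begin{proof}
Let $\widehat Y$ be the set of pairs $(V,\sigma)$ in which $V\in Y$ and $\sigma\in L^1(M)$ is equal to $1$ or to $-1$ on each component of $M\setminus\supp V$. This set is compact, and $\sigma\mapsto-\sigma$ acts freely on it. The projection $\widehat Y/\bbZ_2\to Y$ has finite fibers. Hurewicz's theorem on mappings that lower dimension \cite[Chapter VI]{HW} thus gives $\dim(\widehat Y/\bbZ_2)\le\dim Y$.

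Let $\mathcal M$ be the space of measures of mass at most $4\pi k+2$, with the weak topology. Then $\widehat Y$ has an invariant neighborhood $\cU$ in $\mathcal M\times(L^1(M)\setminus\{0\})$ whose compact invariant subsets have index at most $\dim Y+1$. The map $u\mapsto(\nu_u,u)$ is continuous and equivariant. It is therefore enough to find $n$ and $\delta$ such that, for small $\eps$, this map sends the functions satisfying \eqref{near} into $\cU$.

If there were none, we would find $\eps_j\to0$ and functions $u_j$ satisfying \eqref{near} with $n=j$ and $\delta=1/j$, but with $(\nu_{u_j},u_j)\notin\cU$. Along a subsequence, $\nu_{u_j}$ converges to some $V\in Y$. By the Modica--Mortola compactness theorem, we may also assume that $u_j$ converges in $L^1$ to a function $\sigma$ with values $\pm1$. On a compact set $K$ disjoint from $\supp V$,
\[
\int_K|\nabla u_j|\sqrt{W(u_j)}\le\Big(\int_K\eps_j|\nabla u_j|^2\Big)^{1/2}\Big(\int_K\frac{W(u_j)}{\eps_j}\Big)^{1/2}\longrightarrow0 .
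\]
Hence $\sigma$ is locally constant off $\supp V$. This means that $(V,\sigma)\in\widehat Y$, a contradiction.
\end{proof}

The next proposition is the heart of the argument. What matters is that the index bound is the smaller number $p$, and not $q$.

\begin{proposition}\label{select}
Suppose that $p\le q$ and $\omega_p=\omega_q=2\pi k$. Let $Y\subset\cA_k$ be closed with $\dim Y<q-p$. Then there is an arrangement $V\in\cA_k\setminus Y$ with $I(V)\le p$.
\end{proposition}

\begin{proof}
Take $n$ and $\delta$ from lemma~\ref{cover}. Choose $\Psi\in C_c^\infty(\bbR^n,[0,1])$ equal to $1$ on $P_n(Y)$ and supported in the open $\delta$-neighborhood of that set. If $Y$ is empty, take $\Psi=0$. For small $\tau>0$, consider
\[
F_{\eps,\tau}(u)=E_\eps(u)+\tau\,\Psi\big(P_n(\nu_u)\big).
\]

\emph{Step 1: the penalty does not raise the level.} Let $A$ be a compact symmetric set with $\ind A\ge q+1$ and $\max_AE_\eps\le2\pi k+1$. Write $A=A_1\cup A_2$, where the distance in \eqref{near} is at most $\delta$ on $A_1$ and at least $\delta$ on $A_2$. By lemma~\ref{cover}, $\ind A_1\le q-p$ for small $\eps$. Thus $\ind A_2\ge p+1$. The penalty vanishes on $A_2$, so
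\[
c_p(E_\eps)\le c_p(F_{\eps,\tau})\le c_q(E_\eps).
\]
By theorem~\ref{dey},
\begin{equation}
c_p(F_{\eps,\tau})\longrightarrow2\pi k\quad\text{as }\eps\to0 .\label{level}
\end{equation}

\emph{Step 2: critical points.} The functional $F_{\eps,\tau}$ is even, coercive and of class $C^2$. Its gradient is a compact perturbation of a multiple of the identity, and $F_{\eps,\tau}(0)\to\infty$ as $\eps\to0$. Theorem~\ref{minmax} therefore gives a critical point $u=u_{\eps,\tau}$ at level $c_p(F_{\eps,\tau})$, with Morse index at most $p$. It satisfies
\[
\eps^2\Delta_gu=\lambda\,W'(u),\qquad\lambda=1+2\tau\sum_{j=1}^n\partial_j\Psi\big(P_n(\nu_u)\big)f_j .
\]
This is equation \eqref{sg} for the metric $\lambda g$. In particular, $|u|\le1$. The factors $\lambda$ lie in a bounded subset of a fixed finite dimensional space, and $\lambda=1+O(\tau)$ in every $C^j$ norm. Let $Q_u$ denote the second variation for the metric $\lambda g$. The Hessian of $F_{\eps,\tau}$ at $u$ is
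\begin{equation}
\varphi\longmapsto Q_u(\varphi)+\tau\,D^2\Psi\big(\dot P(\varphi),\dot P(\varphi)\big),\qquad
\dot P_j(\varphi)=\frac2{h\eps}\int f_jW'(u)\varphi\,dA_g .\label{hess}
\end{equation}
Hence $Q_u$ has index at most $p+n$.

\smallskip
\emph{Step 3: the limit avoids $Y$.} Fix $\tau$ and let $\eps\to0$. Along a subsequence, $\lambda$ converges to some $\lambda_\tau$ and the sequence is admissible. By theorem~\ref{compact}, its limit is a finite sum $V_\tau$ of closed geodesics of $\lambda_\tau g$. Let $ds$ denote $g$-length along $V_\tau$, counted with multiplicity. The Dirichlet integral is conformally invariant, so theorem~\ref{compact}(a) gives $\nu_u\to\lambda_\tau^{-1/2}ds$ and
\[
E_\eps(u)\longrightarrow\int\frac12\big(\lambda_\tau^{1/2}+\lambda_\tau^{-1/2}\big)\,ds=\length_g(V_\tau)+O(\tau^2).
\]
By lemma~\ref{facts}(c), this limit equals $2\pi k'+O(\tau^2)$ for some integer $k'$. Comparing with \eqref{level}, we get
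\[
2\pi k'+O(\tau^2)+\tau\,\Psi\big(P_n(\lambda_\tau^{-1/2}ds)\big)=2\pi k .
\]
For small $\tau$, this forces $k'=k$, and then
\[
\Psi\big(P_n(\lambda_\tau^{-1/2}ds)\big)=O(\tau).
\]
Now let $\tau\to0$ along a subsequence. By lemma~\ref{facts}(c), $V_\tau$ converges to an arrangement $V\in\cA_k$. We have $\Psi(P_n(V))=0$, so $V\notin Y$.

\smallskip
\emph{Step 4: the index.} A diagonal argument gives $\tau_i\to0$ and $\eps_i\to0$ such that the functions $u_i=u_{\eps_i,\tau_i}$ form an admissible sequence with $g_i\to g$ and $\mu_i\to V$. Let $\Phi_i$ be the maps of proposition~\ref{index}. By part (b) of that proposition, the second term of \eqref{hess} is $O(\tau_i)$ on the image under $\Phi_i$ of the unit ball. By part (a), the pull-back of the Hessian by $\Phi_i$ is then negative definite on $\bbR^{I(V)}$ for large $i$. Since the Hessian has index at most $p$, we conclude that $I(V)\le p$.
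\end{proof}

We now measure the failure of \eqref{formula}. For $k\ge0$, put
\[
n_k=\#\{p\ge1:\omega_p\le2\pi k\},\qquad\delta_k=k^2+2k-n_k ,
\]
so that $\delta_0=0$. For $k\ge1$, put $e_k=\delta_k-\delta_{k-1}$. The value $2\pi k$ occurs among the widths with multiplicity $2k+1-e_k$.

\begin{lemma}\label{defect}
For every $k\ge1$, the following hold.
\begin{itemize}
\item[(a)] $e_k\ge0$.
\item[(b)] If $e_k=0$, then $\delta_{k-1}=0$.
\item[(c)] If $e_k\le1$, then $\delta_{k-1}\le3$.
\item[(d)] $\delta_{k-1}\le k+\frac14(e_k+1)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $2\pi k$ is not a width, then $e_k=2k+1\ge3$. Since $\delta_{k-1}<k^2$, all four statements hold in this case.

Otherwise, put $p=n_{k-1}+1$ and $q=n_k$. Then $\omega_p=\omega_q=2\pi k$, and
\[
p=k^2-\delta_{k-1},\qquad q-p=2k-e_k .
\]
We apply proposition~\ref{select} to the sets of lemma~\ref{strata}.

If $e_k<0$, we could take $Y=\cA_k$, which is absurd. This proves (a) and shows that $\delta_j\ge0$ for all $j$.

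If $e_k=0$, we can take $Y=Y_1$, and we obtain $k^2\le p$. If $e_k\le1$, we can take $Y=Y_2$, and we obtain $k^2-3\le p$. This proves (b) and (c).

For (d), put $j=\lfloor e_k/2\rfloor$ and take $Y=D_{k-j-1}$, understood to be empty if $k-j-1\le0$. Then $\dim Y<2k-e_k$. We obtain an arrangement $V=\sum m_a\gamma_a$ with $I(V)\le p$ and $\sum(m_a-1)\le j$. Hence
\[
\sum_am_a^2=k+\sum_am_a(m_a-1)\le k+j(j+1).
\]
By \eqref{defI}, $\delta_{k-1}=k^2-p\le k+j(j+1)$, and (d) follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

The theorem is equivalent to the vanishing of all the $\delta_k$. By lemma~\ref{defect}(a), these integers are nonnegative and nondecreasing. Suppose that one of them is positive.

By lemma~\ref{defect}(b), we then have $e_k\ge1$ for all large $k$, so $\delta_k\to\infty$. By lemma~\ref{defect}(c), it follows that $e_k\ge2$ for all large $k$. Therefore the numbers
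\[
x_k=\delta_k-(k+1)
\]
tend to infinity. For large $k$, lemma~\ref{defect}(d) now gives
\[
x_k-x_{k-1}=e_k-1\ge2\sqrt{x_{k-1}}-2\ge\sqrt{x_{k-1}}+\tfrac14 ,
\]
that is, $\sqrt{x_k}\ge\sqrt{x_{k-1}}+\frac12$. Consequently $\delta_k\ge k^2/4-O(k)$, and
\[
\limsup_{k\to\infty}\frac{n_k}{k^2}\le\frac34 .
\]
On the other hand, $M$ has area $4\pi$. Theorem~\ref{weyl} thus gives $\omega_p/\sqrt p\to2\pi$, which means that $n_k/k^2\to1$. This contradiction shows that $n_k=k^2+2k$ for every $k$. Hence $\omega_p=2\pi k$ exactly when $k^2\le p<(k+1)^2$. \qed

\end{document}
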